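\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prob}[lem]{Problem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\def\G{\Gamma}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\B{\mathcal{B}}
\def\VC{\mathcal{VC}}
\def\Aut{\mathrm{Aut}}
\def\AGL{\mathrm{AGL}}
\def\PSL{\mathrm{PSL}}
\newcommand{\sg}[1]{\langle #1 \rangle}

\begin{document}
\title{Groups whose vertex-transitive Haar graphs\\ are Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Haar graph of a group $H$ is a bipartite graph on each of whose parts $H$ acts regularly by automorphisms. Feng, Kov\'acs, Wang and Yang asked which finite non-abelian groups have the property that all their vertex-transitive Haar graphs are Cayley graphs. We solve this problem for all groups of square-free order. The answer consists of three infinite families, and it is governed by the prime divisors of $|H|$ that are congruent to $1$ modulo $4$. We also solve it for almost all orders: for every $n$ outside a set of density zero, each non-abelian group of order $n$ has a vertex-transitive non-Cayley Haar graph. The main step is a structure theorem for the vertex-transitive Haar graphs of groups of square-free order.
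\end{abstract}

\section{Introduction}

Groups and graphs are finite throughout, and graphs are simple and undirected. A graph is a {\em Cayley graph} if some group of its automorphisms is regular on the vertices. For a subset $S$ of a group $H$, the {\em Haar graph} $\mathrm{H}(H,S)$ has vertices $h_0$ and $h_1$ for $h\in H$, and edges $\{h_0,(sh)_1\}$ for $h\in H$ and $s\in S$. Up to isomorphism, the Haar graphs of $H$ are the bipartite graphs that admit $H$ as a group of automorphisms acting regularly on each of the two parts. We write $\Z_n$ for the cyclic group of order $n$, $D_{2n}$ for the dihedral group of order $2n$, and $Q_8$ for the quaternion group.

Haar graphs of abelian groups are Cayley graphs. Est\'elyi and Pisanski~\cite{EP} asked which other groups share this property. After partial results in \cite{EP,FKY}, the question was settled by Feng, Kov\'acs, Wang and Yang.

\begin{prop}{\rm (\cite{FKWY})}\label{P-source}
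The only non-abelian groups all of whose Haar graphs are Cayley graphs are $D_6$, $D_8$, $D_{10}$, $Q_8$ and $Q_8\times\Z_2$.
\end{prop}

The graphs used to prove Proposition~\ref{P-source} fail to be Cayley graphs because they are not vertex-transitive. It is harder to find Haar graphs that are vertex-transitive and still non-Cayley. The first were given by Conder, Est\'elyi and Pisanski~\cite{CEP}. This led to the following problem \cite[Problem~1.5]{FKWY}.

\begin{prob}\label{Problem}
For which non-abelian groups $H$ is every vertex-transitive Haar graph of $H$ a Cayley graph?
\end{prob}

The other problem posed in \cite{FKWY}, on Haar graphs whose full automorphism group is $H$, has been solved by Morris and Spiga~\cite{MS}; see also \cite{GSX}. To our knowledge, Problem~\ref{Problem} has remained open. It is the analogue for Haar graphs of Maru\v si\v c's problem~\cite{M} on {\em Cayley numbers}, the integers $n$ such that all vertex-transitive graphs of order $n$ are Cayley graphs. The Cayley numbers that are not square-free were determined by McKay and Praeger~\cite{MP}, and the difficulty of that problem lies in the square-free case (see~\cite{DS}). Su and Xia~\cite{SX} recently proved that almost all vertex-transitive graphs are Cayley graphs.

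Our main result solves Problem~\ref{Problem} for groups of square-free order.

\begin{thm}\label{T-main}
Let $H$ be a non-abelian group of square-free order. Every vertex-transitive Haar graph of $H$ is a Cayley graph if and only if one of the following holds.
\begin{enumerate}[\rm (a)]
\item No prime divisor of $|H|$ is congruent to $1$ modulo $4$.
\item Exactly one prime divisor $r$ of $|H|$ is congruent to $1$ modulo $4$, and $H$ has a cyclic normal subgroup of index $r$.
\item $H\cong D_{2r}\times\Z_m$, where $r\equiv 1\pmod 4$ is a prime and all prime divisors of $m$ are congruent to $3$ modulo $4$.
\end{enumerate}
\end{thm}

So, in contrast to Proposition~\ref{P-source}, there are infinitely many such groups, and their orders can have arbitrarily many prime factors. For example, $D_{42}$, $\Z_7\rtimes\Z_3$ and $\Z_{11}\rtimes\Z_5$ have the property, while $D_{30}$, $D_6\times\Z_5$ and $\Z_{13}\rtimes\Z_3$ do not. We also obtain the orders of the graphs.

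\begin{cor}\label{C-orders}
Let $n$ be square-free. A vertex-transitive non-Cayley Haar graph of order $2n$ exists if and only if $n$ has prime divisors $p,q,r$ such that $q\mid p-1$, $r\equiv1\pmod 4$, $r\neq q$ and $(p,q)\neq(r,2)$.
\end{cor}

Our second result solves Problem~\ref{Problem} for almost all orders, square-free or not.

\begin{thm}\label{T-density}
For all positive integers $n$ outside a set of density zero, every non-abelian group of order $n$ has a vertex-transitive non-Cayley Haar graph.
\end{thm}

The difficult half of Theorem~\ref{T-main} is the sufficiency, since the automorphism group of a Haar graph may be far larger than the normalizer of $H$. We show that vertex-transitivity can always be seen inside a normalizer, once $H$ is replaced by a group that is at least as commutative. For a group $H$ of square-free order, let $E(H)$ be the set of pairs of primes $(p,q)$, $p>q$, such that $H$ has a non-abelian subgroup of order $pq$.

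\begin{thm}\label{T-normal}
Let $\G$ be a connected vertex-transitive Haar graph of a group $H$ of square-free order. Then $\Aut(\G)$ has a subgroup $H^*$, regular on each part of $\G$, such that $E(H^*)\subseteq E(H)$ and the normalizer of $H^*$ in $\Aut(\G)$ is vertex-transitive.
\end{thm}

The proof of Theorem~\ref{T-normal} first passes to a solvable group with a prescribed chain of block systems. This follows the strategy of Muzychuk~\cite{Mu1,Mu2} for cyclic groups, and the equivalence relations that we define on blocks are in the spirit of Dobson~\cite{D}. Our non-Cayley graphs come from square roots of $-1$, as do the non-Cayley generalized Petersen graphs~\cite{FGW} and the graphs in \cite{CEP}. The classification of finite simple groups enters only through Proposition~\ref{P-LX}, and no computer calculation is used.

We do not solve Problem~\ref{Problem} for all groups. Our results give necessary conditions on an arbitrary group through its subgroups, but they leave open, for instance, the case of $p$-groups.

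Section~2 contains the group theory that we need. In Section~3 we construct vertex-transitive non-Cayley Haar graphs. Theorem~\ref{T-normal} is proved in Section~4, and the other results in Section~5.

\section{Preliminaries}

Permutations are written on the left. Let $\VC$ be the class of groups all of whose vertex-transitive Haar graphs are Cayley graphs. It contains the abelian groups (see \cite{EP,FKWY}).

A Haar graph of $H$ with at least one edge is a disjoint union of copies of a connected Haar graph of a subgroup of $H$. Conversely, the union of $|H:K|$ copies of a Haar graph of a subgroup $K$ is a Haar graph of $H$. A union of copies of a connected graph is vertex-transitive, or is a Cayley graph, exactly when that graph is. This gives the following.

\begin{prop}\label{P-sub}
A group $H$ lies in $\VC$ if and only if every connected vertex-transitive Haar graph of every subgroup of $H$ is a Cayley graph. In particular, $\VC$ is closed under taking subgroups.
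\end{prop}

Let $H$ have square-free order $p_1\cdots p_s$, where $p_1>\cdots>p_s$ are primes. By H\"older's theorem, $H=H'\rtimes C$ with $H'$ and $C$ cyclic. Choosing generators in $H'$ and $C$, we get elements $h_i$ of order $p_i$ with
\begin{equation}\label{E-pres}
h_jh_ih_j^{-1}=h_i^{\chi_{ij}}\qquad (i<j),\qquad \chi_{ij}\in\F_{p_i}^*,\quad \chi_{ij}^{p_j}=1 .
\end{equation}
The subgroups $H_i=\sg{h_1,\ldots,h_i}$ are normal, and $E(H)=\{(p_i,p_j):\chi_{ij}\neq1\}$. We call $j$ {\em active} if $\chi_{ij}\neq1$ for some $i<j$. If $j$ is active, then $\chi_{jm}=1$ for all $m>j$. If $j$ is not active, then $\sg{h_j}$ is normal in $H$.

Li and Xia \cite[Theorem~1.1]{LX} classified the factorizations of almost simple groups with a solvable factor. We need the following special case.

\begin{prop}{\rm (\cite{LX})}\label{P-LX}
Let $L$ be an almost simple primitive group of degree $d$ with socle $T$. If $L$ has a transitive subgroup of square-free order, then one of the following holds.
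\begin{enumerate}[\rm (i)]
\item $T=A_d$.
\item $T=\PSL_m(q)$, acting on the points or hyperplanes of the projective space.
\item The largest prime divisor of $|\Aut(T)|$ divides $d$, and its square does not divide $|\Aut(T)|$.
\end{enumerate}
\end{prop}

Indeed, the transitive subgroup is solvable and $d$ is square-free. Apart from (i) and (ii), the cases in \cite{LX} that allow this are as follows, where $p$ is a prime: $A_p$ with $d=p(p-1)/2$; $\PSL_2(p)$ with $p\mid d$; $\PSL_5(2)$ with $d=155$; $M_{11}$ and $M_{22}$ with $11\mid d$; and $M_{23}$ with $23\mid d$. All of them satisfy (iii).

\begin{lem}\label{L-select}
Let $T$ be the socle of an almost simple primitive group of degree $d$ that has a transitive subgroup of square-free order. Then $T$ has a conjugacy class $\mathcal X$ of non-trivial proper subgroups, invariant under $\Aut(T)$, with the following property. If $Y\le\Aut(T)$ has square-free order and contains a subgroup that is transitive in the given action, then $Y$ normalizes a member of $\mathcal X$.
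\end{lem}

\begin{proof}
We go through the cases of Proposition~\ref{P-LX}. Note that $d$ divides $|Y|$, and that the Sylow subgroup of $Y$ for its largest prime divisor is normal. In Case (iii) this subgroup is a Sylow subgroup of $T$, and we take $\mathcal X$ to be its class.

Consider Case (i) with $d\ne6$, so that $Y\le S_d$ is transitive. If $r$ is the largest prime divisor of $|Y|$, then the normal subgroup of order $r$ is semiregular, and so $r$ is the largest prime divisor of $d$. Take $\mathcal X$ to be the class of semiregular subgroups of order $r$. If $d=6$, then $|Y|=6$, because $\Aut(A_6)$ has no element of order $15$. The subgroup of order $3$ in $Y$ lies in a unique Sylow $3$-subgroup of $A_6$, and we take the class of Sylow $3$-subgroups.

In Case (ii), write $q=\ell^f$ with $\ell$ prime. We may assume $(m,q)\neq(3,4)$, as this pair satisfies (iii). Since $d$ is square-free, Zsigmondy's theorem gives a primitive prime divisor $r$ of $\ell^{fm}-1$. Then $r\mid d$ and $r>fm$. A subgroup of $\Aut(T)$ of prime order greater than $fm$ lies in $T$ and lifts to $\mathrm{SL}_m(q)$. Let $y\in Y$ have order $r$; it is irreducible on $\F_q^m$.

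Suppose that $\sg y$ is not normal in $Y$. Then $y$ acts non-trivially on a normal subgroup $\sg x$ of prime order $t>r$. If $t=\ell$, then the fixed space of $x$ contradicts the irreducibility of $y$. If $t\neq \ell$, then $x$ has at least $r>m$ distinct eigenvalues, which is also impossible. Hence $Y$ normalizes $\sg y$. The centralizer of $y$ in $T$ is cyclic and contains a Sylow $r$-subgroup of $T$. So $Y$ normalizes this Sylow subgroup, and we take $\mathcal X$ to be its class.
\end{proof}

\section{Vertex-transitive Haar graphs that are not Cayley graphs}

Let $\ell\ge5$ be a prime and let $K$ be a non-trivial group. We call the pair $(\ell,K)$ {\em separated} if $\ell\nmid|K|$ and one of the following holds:
\begin{itemize}
\item no divisor $d>1$ of $|K|$ is congruent to $1$ modulo $\ell$;
\item $|K|$ is square-free and its prime divisors are less than $\ell$.
\end{itemize}
In this case every group of order $\ell|K|$ has a normal Sylow $\ell$-subgroup. The condition is inherited by the non-trivial subgroups of $K$.

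Let $\chi:K\to\F_\ell^*$ be a homomorphism, and let $H=P\rtimes K$ be the corresponding semidirect product, with $P=(\F_\ell,+)$. Given sets $S_k\subseteq\F_\ell$ for $k\in K$, let $\G$ be the graph with vertices $(m,x)_0$ and $(m,x)_1$, where $m\in\F_\ell$ and $x\in K$, in which
$$
(m,x)_0\sim(m',xk)_1\quad\Longleftrightarrow\quad m'-m\in\chi(x)S_k .
$$
The element $(t,y)$ of $H$ acts by $(m,x)_i\mapsto(t+\chi(y)m,yx)_i$, so $\G$ is a Haar graph of $H$. We call the $P$-orbits {\em fibres}, and $\chi(x)S_k$ the {\em label} of the two fibres above. Any $S_k$ that we do not specify is empty.

Let $\eta\in\F_\ell^*$ and let $\alpha\in\Aut(K)$ satisfy $\chi\circ\alpha=\chi$. The map $(m,x)_i\mapsto(\eta m,\alpha(x))_{1-i}$ is an automorphism of $\G$ provided that
\begin{equation}\label{E-dual}
\chi(k)S_{\alpha(k)^{-1}}=-\eta S_k\qquad\text{for all }k\in K .
\end{equation}
In this case $\G$ is vertex-transitive. The next lemma gives the obstruction to being a Cayley graph.

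\begin{lem}\label{L-obstruction}
Let $(\ell,K)$ be separated. Suppose that $S_1=\{0\}$, that every other non-empty $S_k$ has at least two elements, and that no positive cardinality occurs for more than four of the $S_k$. Suppose also that $K$ is generated by the elements $k$ with $S_k\neq\emptyset,\F_\ell$. If $\G$ is a Cayley graph, then there are $\varepsilon=\pm1$ and a permutation $f$ of $K$, with $f(1)=1$ and $f^2=\mathrm{id}$, such that for all $x,k\in K$,
\begin{equation}\label{E-f}
\chi(f(xk))\,S_{f(xk)^{-1}f(x)}\ \text{ is a translate of }\ -\varepsilon\chi(x)S_k .
\end{equation}
\end{lem}

\begin{proof}
The hypotheses imply that $\G$ is connected. We first show that $P$ is a Sylow subgroup of $\Aut(\G)$. Let $g$ be an $\ell$-element normalizing $P$. It centralizes $P$ and permutes the $2|K|$ fibres, so it fixes one of them. It preserves the sizes of labels, and $\ell>4$. So if it fixes a fibre, then it fixes all adjacent fibres. Hence $g$ acts on every fibre as a translation. Two fibres whose label is a non-empty proper subset of $\F_\ell$ are translated by the same amount. Thus $g\in P$, as required.

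Let $R\le\Aut(\G)$ be regular. Its subgroup preserving the two parts has order $\ell|K|$, and so $R$ has a normal Sylow $\ell$-subgroup. After conjugation, we may assume that this is $P$. Then $R/P$ is regular on the fibres, and it preserves the perfect matching of fibres given by the labels of size one.

Let $g\in R$ map the fibre of $(0,1)_0$ to that of $(0,1)_1$. Then $g$ interchanges these two fibres, so $g^2\in P$. It follows that
$$g:(m,x)_i\mapsto(\varepsilon m+c_{x,i},f(x))_{1-i},$$
where $\varepsilon^2=1$, $f(1)=1$ and $f^2=\mathrm{id}$. Comparing the labels of a pair of fibres and of its image gives \eqref{E-f}.
\end{proof}

We call $S\subseteq\F_\ell$ {\em symmetric} if $S=-S$. Two symmetric sets that are translates of each other are equal, as one sees by summing their elements.

\begin{lem}\label{L-top}
Let $r\equiv1\pmod4$ be a prime, let $(r,K)$ be separated, and let $H=\Z_r\rtimes K$ be defined by $\chi:K\to\F_r^*$. Then $H\notin\VC$ in each of the following cases:
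\begin{enumerate}[\rm (i)]
\item $\chi(K)\not\subseteq\{\pm1\}$;
\item $K$ is non-abelian and $r\ge13$;
\item $K\cong D_6$ and $r=5$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\iota\in\F_r$ satisfy $\iota^2=-1$. We take $\ell=r$, $\alpha=\mathrm{id}$, $\eta=\iota$ and $S_1=\{0\}$. By Proposition~\ref{P-sub}, we may replace $K$ by a subgroup.

In Case (i), assume that $K=\sg k$ with $\chi(k)\neq\pm1$. Then $k\ne k^{-1}$. Put $S_k=\{\pm1\}$ and $S_{k^{-1}}=\chi(k)^{-1}\{\pm\iota\}$, so that \eqref{E-dual} holds. If $\G$ is a Cayley graph, then \eqref{E-f} with $x=1$ gives $f(k)\in\{k,k^{-1}\}$ and $\chi(f(k))S_{f(k)^{-1}}=\{\pm1\}$. But the left-hand side is $\{\pm\iota\}$ or $\chi(k)^{-1}\{\pm1\}$, a contradiction.

In Cases (ii) and (iii), we may assume that $\chi(K)\subseteq\{\pm1\}$ and $K=\sg{a,b}$ with $ab\ne ba$. The sets $\{1\}$, $\{a^{\pm1}\}$, $\{b^{\pm1}\}$ and $\{(ab)^{\pm1}\}$ are pairwise disjoint. For each $c\in\{a,b,ab\}$ we choose a symmetric set $S_c$ such that $\iota S_c=S_c$ if and only if $c^2=1$, and we put $S_{c^{-1}}=\iota S_c$. For $r\ge13$, choose these three sets of sizes $4$, $5$ and $8$. In Case (iii), let $a$ and $b$ be involutions, and take $S_a=\F_5^*$, $S_b=\F_5$ and $S_{ab}=\{\pm1\}$.

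Then \eqref{E-dual} holds, and the non-empty sets $S_k$ are symmetric and pairwise distinct. If $\G$ is a Cayley graph, then \eqref{E-f} gives $f(xc)=f(x)c^{-1}$ for all $x\in K$ and $c\in\{a,b,ab\}$. Hence $a^{-1}b^{-1}=f(ab)=(ab)^{-1}$, a contradiction.
\end{proof}

\begin{lem}\label{L-middle}
Let $p,q,r$ be distinct primes with $p>q$, $p>r$ and $r\equiv1\pmod4$. If $|H|=pqr$ and $(p,q)\in E(H)$, then $H\notin\VC$.
\end{lem}

\begin{proof}
If $q$ is odd and $(r,q)\in E(H)$, then Lemma~\ref{L-top}(i) applies to a subgroup. Otherwise $H$ is one of
$$
H^{(1)}=(\Z_p\rtimes\Z_q)\times\Z_r,\qquad H^{(2)}=\Z_p\rtimes\Z_{qr}\ \text{(faithful action)},\qquad H^{(3)}=D_{2pr}.
$$
Let $\Lambda\le\F_p^*$ have order $r$ if $H=H^{(2)}$, and order $1$ otherwise. Take $\ell=p\ge7$ and $K=\Z_q\times\Z_r$, written additively. Let $\chi(j,y)=\lambda^j$, where $\lambda\in\F_p^*$ has order $q$. Put $\eta=1$ and $\alpha(j,y)=(j,\iota y)$, where $\iota^2=-1$ in $\F_r$.

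We shall choose $\Lambda$-invariant sets $S_k$ satisfying \eqref{E-dual}, with $S_{(0,0)}=\{0\}$. Then $\G$ is a vertex-transitive Haar graph of $H^{(1)}$. It also admits the automorphisms $m\mapsto\rho m$ for $\rho\in\Lambda$, and $y\mapsto-y$, the last being the square of the automorphism given by \eqref{E-dual}. Multiply the generator of $\Z_r$ by a generator of $\Lambda$ if $H=H^{(2)}$, and the generator of $\Z_2$ by $y\mapsto-y$ if $H=H^{(3)}$. This shows that $\G$ is a Haar graph of $H$.

Suppose that $\G$ is a Cayley graph, and let $f$ and $\varepsilon$ be as in Lemma~\ref{L-obstruction}. We show that $f(0,y)=(0,\pm\iota y)$, with a sign independent of $y$. This contradicts $f^2=\mathrm{id}$.

\medskip
\noindent{\bf Case 1:} $q$ is odd.

Put $D=\Lambda\cup-\Lambda$, $S_{(1,\pm1)}=D$ and $S_{(-1,\pm\iota)}=\lambda^{-1}D$. Then \eqref{E-dual} holds. Adjacent fibres whose $\Z_q$-coordinates are $j$ and $j+1$, in either order, have label $\lambda^jD$. These $q$ labels are symmetric and distinct, because $q\nmid|D|$. As $q\ge3$, it follows from \eqref{E-f} that $f$ preserves the $\Z_q$-coordinate, say $f(j,y)=(j,f_j(y))$.

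Now \eqref{E-f} with $x=(0,y)$ gives $f_1(y\pm1)-f_0(y)\in\{\iota,-\iota\}$. Since $f_0$ is injective, $f_0(y+2)-f_0(y)=\pm2\iota$, and the sign does not depend on $y$. Thus $f_0(y)=\pm\iota y$.

\medskip
\noindent{\bf Case 2:} $q=2$.

Put $D=\Lambda$ if $\Lambda\neq1$, and $D=\{0,1,3\}$ otherwise. Then $D$ is not a translate of $-D$. Indeed, $\Lambda$ has sum zero and does not contain $-1$, and $\{0,1,3\}$ is not an arithmetic progression modulo $p\ge7$. Put
$$S_{(0,\pm1)}=D,\qquad S_{(0,\pm\iota)}=-D,\qquad S_{(1,0)}=\F_p\setminus D.$$
Again \eqref{E-dual} holds.

Apply \eqref{E-f} with $x=(0,0)$ and $k=(1,0)$. Comparing sizes gives $f(k)=k$, so $-S_k$ is a translate of $-\varepsilon S_k$. Hence $\varepsilon=1$. Now apply \eqref{E-f} with $k=(0,1)$ and $x=(0,y)$ for $y=0,1,\ldots$ in turn. We get $f(0,y+1)-f(0,y)=(0,\pm\iota)$, and the sign is constant by injectivity.
\end{proof}

\section{Proof of Theorem~\ref{T-normal}}

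Let $\G$ be a connected vertex-transitive Haar graph with parts $U$ and $W$ of square-free size $n$. A {\em frame} is a subgroup of $\Aut(\G)$ that is regular on both $U$ and $W$. We may replace the given frame by one with a smaller set $E$. So it suffices to prove that the normalizer of a frame $H$ is transitive whenever
\begin{equation}\label{E-min}
\text{no frame }H^*\text{ satisfies }E(H^*)\subsetneq E(H).
\end{equation}
We fix such an $H$ and use the notation of \eqref{E-pres}. The indices $1,\ldots,s$ are called {\em levels}.

Let $G$ be minimal among the subgroups of $\Aut(\G)$ that contain $H$ and interchange $U$ and $W$. Let $G^+$ be its subgroup of index $2$ preserving $U$ and $W$.

We make one observation. Let $N\le G^+$ be a solvable normal subgroup of $G$, and take the orbits of the terms of a chief series of $G$ below $N$. As $n$ is square-free, this gives a chain of $G$-invariant partitions from the singletons to the $N$-orbits, with the following property. Each block is the union of a prime number $q$ of blocks of the preceding partition, and its stabilizer induces on them a subgroup of $\AGL(1,q)$. In particular, the kernel of $G^+$ on the $N$-orbits is solvable. The same holds for the action of $G$ on any invariant partition refining $\{U,W\}$.

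\begin{lem}\label{L-solvable}
The group $G$ is solvable.
\end{lem}

\begin{proof}
Suppose not, and let $R$ be the solvable radical of $G^+$. By the observation, $G^+/R$ is faithful on the $R$-orbits. Put $\bar G=G/R$, and let $N=T_1\times\cdots\times T_m\le G^+/R$ be a minimal normal subgroup of $\bar G$, with the $T_j$ non-abelian simple.

Choose an $R$-orbit $\delta$ moved by $T_1$, and let $\Sigma$ be its $N$-orbit. Then $|\Sigma|$ is square-free. Let $K_j$ be the projection of $N_\delta$ to $T_j$, and put $d_j=|T_j:K_j|$. If $d_1=1$, then $N_\delta\cap T_1$ is normal in $T_1$, hence trivial, and so $|T_1|$ divides $|\Sigma|$. This is impossible because $4$ divides $|T_1|$. Thus $d_1>1$. As $d_1\cdots d_m$ divides $|\Sigma|$, we have $d_j\neq d_1$ for $j>1$. Hence $\bar G_\delta$ normalizes $T_1$, and so does $\bar G_\Sigma=N\bar G_\delta$.

Take a maximal subgroup of $\bar G_\Sigma$ containing $(K_1\times T_2\times\cdots\times T_m)\bar G_\delta$. It gives a primitive action of square-free degree in which $T_1$ is transitive and not regular. The centralizer of $T_1$ therefore acts trivially, and the induced group is almost simple with socle $T_1$. The stabilizer of $\Sigma$ in $H$ is transitive on $\Sigma$, and hence transitive in this action.

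Since $H$ is transitive on both parts, the same holds for each $T_j$ and a conjugate of this action. Apply Lemma~\ref{L-select} to the group induced on $T_j$ by its normalizer in $H$, for one $j$ in each $H$-orbit on the factors, and then conjugate by $H$. We obtain subgroups $X_j<T_j$ in the class $\mathcal X$ such that $H$ normalizes $X=X_1\times\cdots\times X_m$. Every $\bar G$-conjugate of $X$ is an $N$-conjugate, so $\bar G=N\,N_{\bar G}(X)$. The preimage of $N_{\bar G}(X)$ is thus a proper subgroup of $G$ that contains $H$ and interchanges $U$ and $W$, a contradiction.
\end{proof}

For $0\le i\le s$, let $\B_i$ be the set of $H_i$-orbits on the vertices. Thus $\B_0$ consists of the singletons and $\B_s=\{U,W\}$. The {\em sub-blocks} of $B\in\B_i$ are the $p_i$ members of $\B_{i-1}$ contained in $B$.

\begin{lem}\label{L-tower}
Each $\B_i$ is $G$-invariant. If $p_i$ is odd, then $G$ has a normal Hall $\{p_1,\ldots,p_i\}$-subgroup $O_i$, and the orbits of $O_i$ are the members of $\B_i$.
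\end{lem}

\begin{proof}
Suppose that $\B_{i-1}$ is invariant and $i<s$, so that $p=p_i$ is odd. Apply the observation to $N=G^+$ acting on $\B_{i-1}$. One step of the chain has size $p$, and all other steps have smaller size and induce $p'$-groups. So a Sylow $p$-subgroup $Q$ of $G$ containing $h_i$ has orbits of length at most $p$ on $\B_{i-1}$. These are then the $\sg{h_i}$-orbits. Hence $\B_i$ is preserved by $N_G(Q)$ as well as by $H$. By the Frattini argument, $N_G(Q)$ interchanges $U$ and $W$. The minimality of $G$ now shows that $G$ preserves $\B_i$.

For $B\in\B_i$, let $G^B$ be the group induced on $B$ by its stabilizer. We prove the second assertion by induction on $i$, together with the statement that $A_B=G^B/O_i^B$ is abelian. Both are trivial for $i=0$, with $O_0=1$.

Let $p=p_i$ be odd. Use bars for images modulo $O_{i-1}$, and let $K$ be the kernel of $G$ on $\B_{i-1}$. Then $\bar K$ embeds in the abelian group $\prod_{B\in\B_{i-1}}A_B$, and conjugation by an element fixing $B$ does not change the $B$-component. Since $\sg{h_i}$ is transitive on the sub-blocks of each member of $\B_i$, we get:
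\begin{itemize}
\item[$(*)$] an element of $\bar K$ that commutes with $\bar h_i$ commutes with every $\bar g$ that fixes all members of $\B_i$.
\end{itemize}

Let $\bar Q$ be a Sylow $p$-subgroup of $\bar G$ containing $\bar h_i$. It fixes all members of $\B_i$, and $\bar Q\bar K$ is normal in $\bar G$. So every Sylow $p$-subgroup of $\bar G$ has the form $c\bar Qc^{-1}$, with $c$ in the $p'$-part $\bar K_{p'}$ of $\bar K$. If this subgroup contains $\bar h_i$, then $[c,\bar h_i]\in\bar Q\cap\bar K_{p'}=1$, and $c$ centralizes $\bar Q$ by $(*)$. Thus $\bar Q$ is the only Sylow $p$-subgroup containing $\bar h_i$, and so it is normalized by $\bar H$. By the Frattini argument and the minimality of $G$, it is normal in $\bar G$. Let $O_i$ be its preimage.

Finally, let $B\in\B_i$ and $X=G^B/O_{i-1}^B$. The kernel $X_0$ of $X$ on the sub-blocks of $B$ is abelian. Its $p'$-part is centralized by the normal Sylow $p$-subgroup of $X$, and hence is central in $X$ by the argument for $(*)$. Since $X/X_0\le\AGL(1,p)$, the group $A_B$ is a central extension of a cyclic group. So it is abelian.
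\end{proof}

We now introduce coordinates. By Hall's theorems (see \cite[Chapter~I, \S4]{DH}), $G$ has a family of pairwise permutable Sylow subgroups, one for each prime, such that $h_i$ lies in the member $P_i$ for the prime $p_i$. Choose an element $z$ of the Sylow $2$-subgroup in this family that interchanges $U$ and $W$. For odd $p_i$, let $G_{(i)}$ be the product of the members for the primes other than $p_1,\ldots,p_i$. Then $G=O_iG_{(i)}$. The group $G_{(i)}$ normalizes $P_i$, and it contains $z$ and all $P_j$ with $j>i$.

Choose blocks $U=B_s\supset B_{s-1}\supset\cdots\supset B_0=\{u\}$, with $B_i\in\B_i$, such that for odd $p_i$ the stabilizer of $B_i$ in $G_{(i)}$ fixes $B_{i-1}$. This is possible because a $p_i'$-subgroup of $\AGL(1,p_i)$ has a fixed point. Put $w=z(u)$. Every vertex $x$ can be written uniquely as $h_1^{x_1}\cdots h_s^{x_s}(u)$ or $h_1^{x_1}\cdots h_s^{x_s}(w)$, and we call $x_i\in\F_{p_i}$ its $i$-th {\em coordinate}. The element $h_j$ adds $1$ to $x_j$, multiplies $x_i$ by $\chi_{ij}$ for $i<j$, and fixes the other coordinates.

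As $G$ is solvable, every $g\in G$ satisfies
$$
g(x)_i=a_i(g,x)\,x_i+b_i(g,x),
$$
where $a_i(g,x)\neq0$ and $b_i(g,x)$ depend only on $g$ and on the member of $\B_i$ containing $x$. We have
\begin{equation}\label{E-cocycle}
a_i(gg',x)=a_i(g,g'(x))\,a_i(g',x).
\end{equation}
For odd $p_i$, the $G_{(i)}$-orbit of $B_{i-1}$ contains exactly one sub-block of each member of $\B_i$, namely the one with $x_i=0$. Therefore
\begin{equation}\label{E-linear}
b_i(g,x)=0\qquad\text{for all }g\in G_{(i)}\text{ and all }x .
\end{equation}

Write $x\equiv_iy$ if $a_i(g,x)=a_i(g,y)$ for all $g\in G$. By \eqref{E-cocycle}, this is a $G$-invariant equivalence relation. Its classes, the {\em $i$-classes}, are unions of members of $\B_i$. Put
$$\Theta(x,y)=\{i:x\not\equiv_iy\}.$$
If $p_s=2$, then $a_s$ is identically $1$, and so $s\notin\Theta(x,y)$. For $l<i$, we say that $l$ {\em absorbs} $i$ if $p_i$ divides the order of the stabilizer in $H$ of an $l$-class. This order is the number of vertices of the class in a part that it meets, so it does not depend on the class.

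For odd $p_i$, let $Q_i\le P_i$ be generated by the elements $g^{-1}h_ig$ with $g\in G_{(i)}$. We refer to these elements as the {\em generators} of $Q_i$. An element $k\in Q_i$ fixes the coordinates above $i$ and adds some amount $\tau_x(k)$ to $x_i$. By \eqref{E-linear}, it multiplies $x_l$ by $a_l(k,x)$ for $l<i$. So for $x\in\{u,w\}$, the element $k$ fixes $x$ if and only if $\tau_x(k)=0$. Each $\tau_x:Q_i\to\F_{p_i}$ is a homomorphism with $\tau_x(h_i)=1$, and for $g\in G_{(i)}$ we have
\begin{equation}\label{E-tau}
\tau_{g(x)}(gkg^{-1})=a_i(g,x)\,\tau_x(k),\qquad \tau_x(g^{-1}h_ig)=a_i(g,x)^{-1}.
\end{equation}
The group $O_i$ fixes every member of $\B_i$ and has order prime to $p_i-1$, so $a_i(o,x)=1$ for $o\in O_i$. Hence every function $a_i(g,\cdot)$ arises from some $g\in G_{(i)}$. Thus $x\equiv_iy$ if and only if $\tau_x=\tau_y$.

\begin{lem}\label{L-absorb}
Let $l<i$ and let $p_i$ be odd.
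\begin{enumerate}[\rm (i)]
\item If $x\equiv_ly$ and $x\not\equiv_iy$, then $l$ absorbs $i$.
\item If $l$ absorbs $i$, then there is a homomorphism $\lambda_l:Q_i\to\F_{p_l}^*$ sending every generator to $\chi_{li}$. If $x\in\{u,w\}$ and $k\in Q_i$ fixes $x$, then $a_l(k,x)=\lambda_l(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Applying an element of $H$, assume that $x\in\{u,w\}$. Since $\tau_x\neq\tau_y$ and both take the value $1$ at $h_i$, some $k\in Q_i$ has $\tau_x(k)=0\neq\tau_y(k)$. Then $k$ fixes $x$, so $y$ and $k(y)$ lie in the same $l$-class. The element of $H$ mapping $y$ to $k(y)$ stabilizes this class. It lies in $H_i\setminus H_{i-1}$, so its order is divisible by $p_i$.

(ii) Let $C$ be the $l$-class of $x$, and put $L=O_{i-1}Q_i$. As $l$ absorbs $i$, the class $C$ meets every sub-block of the member of $\B_i$ containing $x$. Hence $L=O_{i-1}L_C$, and $L_C/(O_{i-1}\cap L_C)\cong Q_i$. By \eqref{E-cocycle}, the map $g\mapsto a_l(g,x)$ is a homomorphism on $L_C$. Its $p_i$-part is trivial on $O_{i-1}\cap L_C$, and so it defines a homomorphism $\lambda_l$ on $Q_i$. If $k\in Q_i$ fixes $x$, then $k$ is a $p_i$-element of $L_C$, and hence $a_l(k,x)=\lambda_l(k)$.

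Let $k=g^{-1}h_ig$ be a generator. The group $g^{-1}H_{i-1}g\le O_{i-1}$ is transitive on each member of $\B_{i-1}$, so it has an element $o$ with $ok\in L_C$. Then $ok=g^{-1}hg$, where $h\in H_{i-1}h_i$ stabilizes $g(C)$. By \eqref{E-cocycle}, $a_l(ok,x)=a_l(h,g(x))$. The $p_i$-part of the latter is $\chi_{li}$.
\end{proof}

The next lemma says that adjacency does not depend on the coordinates in $\Theta$.

\begin{lem}\label{L-free}
Let $i\le s+1$, and suppose that $a_l$ is identically $1$ for every active $l<i$. Let $x$ lie in one part, and $y,y'$ in the other. Suppose that $y$ and $y'$ differ only in coordinates $m<i$ with $m\in\Theta(x,y)$. Then $\Theta(x,y')=\Theta(x,y)$, and $x\sim y'$ if and only if $x\sim y$.
\end{lem}

\begin{proof}
A level $m<i$ in $\Theta(x,y)$ is not active. So $\sg{h_m}$ is normal in $H$ and changes only the $m$-th coordinate. It is enough to treat the case $y'=h_m^t(y)$.

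Suppose that $x\equiv_ly$. If $l\geq m$, then $y'\equiv_ly$. If $l<m$, then $l$ absorbs $m$ by Lemma~\ref{L-absorb}(i), so $h_m$ fixes every $l$-class, and again $y'\equiv_ly$. Hence $\Theta(x,y')\subseteq\Theta(x,y)$. Since $m\in\Theta(x,y')$, equality follows by symmetry.

For the adjacency we use induction on $m$. Applying an element of $H$, assume that $x\in\{u,w\}$. Choose $k\in Q_m$ with $\tau_x(k)=0$ and $\tau_y(k)=t$. Then $k$ fixes $x$, and $k(y)$ agrees with $y'$ in the coordinates from $m$ upwards. If $l<m$ and $x\equiv_ly$, then Lemma~\ref{L-absorb} gives
$$a_l(k,y)=a_l(k,x)=\lambda_l(k)=1,$$
because $\chi_{lm}=1$. So $k(y)$ and $y'$ differ only in coordinates below $m$ that belong to $\Theta(x,y')$. By induction, $x\sim y'$ if and only if $x\sim k(y)$, that is, if and only if $x\sim y$.
\end{proof}

We now use the hypothesis \eqref{E-min}.

\begin{lem}\label{L-active}
If $i$ is active, then $a_i(g,x)=1$ for all $g\in G$ and all vertices $x$.
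\end{lem}

\begin{proof}
Let $i$ be the least counterexample. Then $p=p_i$ is odd, and Lemma~\ref{L-free} applies to $i$. Since $i$ is active, the elements of $H$ act on the $i$-th coordinate by translations, the same on both parts. Let $J$ be the set of levels $l<i$ that absorb $i$. An active level $l<i$ has only one class, so it belongs to $J$.

Call a permutation {\em admissible} if it fixes $U$ and $W$ setwise and preserves both adjacency and the set $\Theta(x,y)$ for all $x\in U$, $y\in W$. The admissible permutations form a subgroup of $\Aut(\G)$ containing $G^+$.

\medskip
\noindent{\bf Claim 1:} There are $\omega\in\F_p^*$ and $\mu_l\in\F_{p_l}^*$ for $l<i$, with $\mu_l=1$ for $l\in J$, such that the following permutation $h'$ is admissible. It adds $1$ to $x_i$ on $U$ and $\omega$ to $x_i$ on $W$, multiplies $x_l$ by $\mu_l$ for $l<i$, and fixes the other coordinates. Moreover, $\omega=1$ if some $i$-class meets both parts.

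\medskip
If $\chi_{li}=1$ for all $l\in J$, take $h'=h_i$. Otherwise Lemma~\ref{L-absorb}(ii) gives a homomorphism $\deg:Q_i\to\F_p$ sending every generator to $1$, and $\lambda_l(k)=\chi_{li}^{\deg k}$ for all $l\in J$. Note that $\deg$ is invariant under conjugation by $G_{(i)}$.

Put $\theta_x=\tau_x-\deg$. Then $\theta_x(h_i)=0$, so $\theta_x$ is determined by its restriction to the kernel of $\deg$, where it equals $\tau_x$. If $\theta_x=0$, then $a_i(g,x)=1$ for all $g$ by \eqref{E-tau}, and so $a_i$ is identically $1$ by \eqref{E-cocycle}. Thus $\theta_x\neq0$ for all $x$. Write $x\approx y$ if $\theta_x$ and $\theta_y$ are proportional, and denote their ratio by $\theta_x/\theta_y$. By \eqref{E-tau}, the relation $\approx$ is $G$-invariant.

We show that $\theta_x=\theta_y$ whenever $x\approx y$ and $x,y$ lie in the same part. Let $X$ be the intersection of the $\approx$-class of $x$ with the part containing $x$. Let $X_0\subseteq X$ contain one vertex from each member of $\B_i$ in $X$. The stabilizer of $X$ in $\sg{h_{i+1},\ldots,h_s}$ is regular on these members, so $p\nmid|X_0|$. By \eqref{E-tau}, each element $h$ of this stabilizer satisfies $\theta_{h(y)}=\epsilon(h)\theta_y$ for all $y\in X$, where $\epsilon$ is a homomorphism to $\F_p^*$. So if $\theta$ is not constant on $X$, then
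\begin{equation}\label{E-sum}
\sum_{y\in X_0}\theta_x/\theta_y=0 .
\end{equation}
Suppose that this is the case. Let $g\in G_{(i)}$ and $k=g^{-1}h_ig$. By \eqref{E-tau}, $a_i(g,y)^{-1}=1+\theta_y(k)$, and therefore
$$
\theta_{g(x)}/\theta_{g(y)}=\frac{a_i(g,x)}{a_i(g,y)}\,(\theta_x/\theta_y)=a_i(g,x)\big(\theta_x/\theta_y+\theta_x(k)\big)\qquad(y\in X).
$$
Hence $\theta$ is not constant on $g(X)$ either. Applying \eqref{E-sum} to both $X$ and $g(X)$, we get $|X_0|\,\theta_x(k)=0$. So $\theta_x$ vanishes on all generators, a contradiction.

Consequently there is $\omega\in\F_p^*$ such that $\theta_y=\omega\theta_u$ for all $y\in W$ with $y\approx u$. If there is no such $y$, put $\omega=1$. If some $i$-class meets both parts, then so does the class of $u$, and $\omega=1$.

Choose $k\in Q_i$ with $\deg k=-1$ and $\theta_u(k)=1$. Then $k$ fixes $u$. Put $\nu_l=a_l(k,u)$ for $l<i$. We have $\nu_l=\chi_{li}^{-1}$ for $l\in J$, and $\nu_l=1$ for active $l$. Let $\psi$ be the permutation that multiplies $x_l$ by $\nu_l$ for $l<i$, adds $\omega-1$ to $x_i$ on $W$, and changes nothing else. Then $\psi$ fixes $u$, conjugates $h_l$ to $h_l^{\nu_l}$ for $l<i$, and commutes with $h_j$ for $j\ge i$. So it normalizes $H$.

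Let $y\in W$. If $y\approx u$, put $k_y=k$. If $y\not\approx u$, then $\deg$, $\theta_u$ and $\theta_y$ are linearly independent, and we choose $k_y\in Q_i$ on which they take the values $-1$, $1$ and $\omega$. In both cases $k_y$ fixes $u$ and adds $\omega-1$ to $y_i$.

Let $l<i$ with $u\equiv_ly$. Then $a_l(k_y,y)=a_l(k_y,u)=\nu_l$. This is clear if $y\approx u$. If $y\not\approx u$, then $u\not\equiv_iy$, so $l\in J$ and $a_l(k_y,u)=\chi_{li}^{-1}$ by Lemma~\ref{L-absorb}. Thus $\psi(y)$ and $k_y(y)$ differ only in coordinates below $i$ that lie in $\Theta(u,y)=\Theta(u,k_y(y))$. By Lemma~\ref{L-free}, $\psi$ preserves adjacency and $\Theta$ for the pair $(u,y)$. As $\psi$ normalizes $H$, it is admissible. Now $h'=\psi h_i$ is as claimed.

\medskip
\noindent{\bf Claim 2:} There is a frame $H^*$ such that $E(H^*)$ consists of the pairs in $E(H)$ whose second entry is not $p$.

\medskip
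Let $l<i$ with $l\notin J$. The stabilizer in $H$ of an $l$-class has order prime to $p$, so it fixes the $i$-th coordinate. Hence $y_i-x_i$ has the same value $c_l$ for all $x\in U$ and $y\in W$ with $x\equiv_ly$. If such a pair exists, then $x\equiv_iy$ by Lemma~\ref{L-absorb}(i), and so $\omega=1$. If no such pair exists, put $c_l=0$. Define $e_l(x)\in\{0,\ldots,p-1\}$ to be the residue of $x_i$ for $x\in U$, and the residue of $(x_i-c_l)/\omega$ for $x\in W$. Then
\begin{equation}\label{E-e}
e_l(x)=e_l(y)\qquad\text{whenever }x\in U,\ y\in W\text{ and }x\equiv_ly .
\end{equation}

Let $\gamma$ be the permutation that multiplies $x_l$ by $\mu_l^{e_l(x)}$ for each such $l$. Let $t$ be the permutation that adds $1$ to $x_i$ on $U$ and $\omega$ to $x_i$ on $W$, and changes nothing else. The group
$$F=\sg{h_m:m\neq i}\times\sg t$$
is regular on both parts, and $E(F)$ is the set described in the claim. We show that $H^*=\gamma F\gamma^{-1}$ consists of automorphisms.

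If $m>i$ or $m\in J$, then $\gamma$ commutes with $h_m$. For the other generators, fix $x\in U$ and $y\in W$, and let $e\in\{0,\ldots,p-1\}$ be the residue of $x_i$.
\begin{itemize}
\item If $m<i$ and $m\notin J$, then $m$ is not active. Put $g=\gamma h_m\gamma^{-1}$ and $g'=h_m^{\mu_m^{e}}$.
\item For $g=\gamma t\gamma^{-1}$, put $g'=h'$ if $e<p-1$, and $g'=(h')^{1-p}$ if $e=p-1$.
\end{itemize}
In each case $g'$ is admissible and $g(x)=g'(x)$. By \eqref{E-e}, the vertices $g(y)$ and $g'(y)$ differ only in coordinates below $i$ that lie in $\Theta(x,y)=\Theta(g'(x),g'(y))$. By Lemma~\ref{L-free}, $g(x)\sim g(y)$ if and only if $x\sim y$. This proves Claim~2.

Since $i$ is active, Claim~2 contradicts \eqref{E-min}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T-normal}:]
Put $\alpha_i=a_i(z,u)$. Let $\delta$ be the permutation that moves each vertex to the other part and multiplies its $i$-th coordinate by $\alpha_i$ for all $i$. If $p_s=2$, then we let $\delta$ also add $b_s(z,w)$ to the last coordinate of the vertices coming from $W$. Then $\delta(u)=w$. By Lemma~\ref{L-active}, $\alpha_i=1$ for all active $i$. Hence $\delta h_i\delta^{-1}=h_i^{\alpha_i}$ for all $i$, and $\delta$ normalizes $H$.

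Let $y\in W$. By \eqref{E-linear}, the vertices $z(y)$ and $\delta(y)$ differ only in coordinates belonging to $\Theta(u,y)=\Theta(w,z(y))$. By Lemma~\ref{L-active}, we may apply Lemma~\ref{L-free} with $i=s+1$. It gives
$$w\sim\delta(y)\iff w\sim z(y)\iff u\sim y .$$
Since $\delta$ normalizes $H$, it is an automorphism of $\G$. It interchanges the two parts, so the normalizer of $H$ is vertex-transitive.
\end{proof}

\section{Proofs of Theorems~\ref{T-main} and~\ref{T-density}}

We first restate the conditions of Theorem~\ref{T-main}. A group $H$ of square-free order is abelian or satisfies (a), (b) or (c) if and only if the following holds:
\begin{itemize}
\item[$(\dagger)$] if $(p,q)\in E(H)$ and $r\equiv1\pmod4$ is a prime divisor of $|H|$, then $q=r$ or $(p,q)=(r,2)$.
\end{itemize}
Indeed, for a given pair $(p,q)$, at most one prime $r$ satisfies this conclusion. Also, a prime cannot be the first entry of one pair in $E(H)$ and the second entry of another. So if $H$ is non-abelian and $r$ exists, then either all pairs have second entry $r$, which is (b), or $E(H)=\{(r,2)\}$, which is (c). The converse is clear.

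\begin{proof}[\bf Proof of Theorem~\ref{T-main}:]
Suppose that $(\dagger)$ fails for $p$, $q$ and $r$. If $r=p$, then $q$ is odd, and Lemma~\ref{L-top}(i) applies to a subgroup of order $pq$. Otherwise consider a Hall subgroup of order $pqr$. If $r>p$, then Lemma~\ref{L-top}(ii) or (iii) applies to it. If $r<p$, then Lemma~\ref{L-middle} applies. In all cases $H\notin\VC$ by Proposition~\ref{P-sub}.

Conversely, assume $(\dagger)$. This condition passes to subgroups, so by Proposition~\ref{P-sub} we need only consider a connected vertex-transitive Haar graph $\G$ of $H$. It also passes to the group $H^*$ in Theorem~\ref{T-normal}. So we may assume that the normalizer $N$ of $H$ in $\Aut(\G)$ is vertex-transitive. We may also assume that $H$ is non-abelian.

Write $H=O\rtimes\sg b$, where $|O|$ is odd and $b^2=1$. Let $M$ be a Sylow $2$-subgroup of $N$ containing $b$, and let $z\in M$ interchange the two parts. The group $M$ acts on $O$ by conjugation, and it permutes the two or four $O$-orbits. An element that is trivial in both actions has odd order, so the two actions together are faithful.

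The group induced by $M$ on $O$ is faithful on the product of the chief factors of $O$, each of prime order. It acts trivially on a factor of order $q$ if $(p,q)\in E(O)$ for some $p$, because $\Aut(\Z_p)$ is abelian. So this induced group is abelian, and in Cases (a) and (b) it has exponent at most $2$. If $b\neq1$, then the group induced on the four $O$-orbits lies in $D_8$, and $b$ induces the central involution of $D_8$. Thus $b$ is central in $M$. Also, $z^2$ acts on the $O$-orbits as $1$ or as $b$.

\medskip
\noindent{\bf Case 1:} $H$ satisfies (a) or (b).

Here $z^2$ centralizes $O$. If $z^2$ fixes the $O$-orbits, then $z^2=1$, and $O\sg{b,z}$ is regular on the vertices. Otherwise $z$ has order $4$ and permutes the four $O$-orbits cyclically. Then $O\sg z$ is regular.

\medskip
\noindent{\bf Case 2:} $H$ satisfies (c).

Here $O=\Z_r\times\Z_m$. One of the elements $z^2$ and $z^2b$ fixes all $O$-orbits; call it $g$. It centralizes $\Z_m$, since both $z^2$ and $b$ do. If $g=1$, then $\sg{b,z}$ has order $4$, and $O\sg{b,z}$ is regular. If $g\neq1$, then the involution $\sigma$ in $\sg g$ inverts $\Z_r$. So $O\times\sg{b\sigma}$ is an abelian group that is regular on both parts. Then $\G$ is a Haar graph of an abelian group, and hence a Cayley graph.
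\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{C-orders}:]
If no such primes exist, then every group of order $n$ satisfies $(\dagger)$. If they exist, then $(\Z_p\rtimes\Z_q)\times\Z_{n/pq}$, with a non-trivial action, violates $(\dagger)$.
\end{proof}

For Theorem~\ref{T-density} we use the fact that, for most $n$, the large prime divisors of $n$ give normal Sylow subgroups in every group of order $n$. This idea is due to Erd\H os and P\'alfy~\cite{ErP}.

\begin{proof}[\bf Proof of Theorem~\ref{T-density}:]
Let $x$ be large, and put $y=(\log x)^2$. The number of $n\le x$ divisible by the square of a prime $r>y$ is $O(x/y)$. The number of $n\le x$ having a prime divisor $r>y$ and a divisor $jr+1$ with $j\geq1$ is at most
$$
\sum_{r>y}\ \sum_{1\le j\le x}\frac{x}{jr^2}=O\Big(\frac{x\log x}{y}\Big)=o(x).
$$
The sum of $1/r$ over the primes $r\equiv1\pmod4$ with $y<r\le x$ tends to infinity with $x$. By the Tur\'an--Kubilius inequality (see \cite[Chapter~III.3]{T}), all but $o(x)$ of the integers $n\le x$ are divisible by at least two of these primes.

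So all but $o(x)$ of the integers $n\le x$ have distinct prime divisors $r_1,r_2\ge13$, both congruent to $1$ modulo $4$, such that $r_i^2\nmid n$ and no divisor $d>1$ of $n$ is congruent to $1$ modulo $r_i$. Let $H$ be a non-abelian group of such an order $n$. By the theorems of Sylow and Schur--Zassenhaus, $H=\Z_{r_i}\rtimes K_i$ for $i=1,2$, and the pairs $(r_i,K_i)$ are separated. The group $H$ embeds in $H/\Z_{r_1}\times H/\Z_{r_2}\cong K_1\times K_2$, so one of the $K_i$ is non-abelian. By Lemma~\ref{L-top}(ii), $H\notin\VC$.
\end{proof}

\end{document}
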